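\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sM}{\mathsf M}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}
\newcommand{\bF}{\mathbf F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\title{On the spectral stability of generalized solitary water waves}
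\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the unstable spectrum of small symmetric generalized solitary waves of the two-dimensional capillary-gravity water wave problem with Bond number less than $1/3$. When the periodic tails are stable, this spectrum consists of the roots with positive real part of one real quadratic polynomial, whose exponentially small or algebraically small coefficients we compute to leading order. For generic parameters, all but finitely many of the waves whose ripples exceed an exponentially small threshold are unstable, even if their tails are stable. Below the threshold we find spectrally stable waves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider two-dimensional irrotational water waves over a flat bottom, with depth $h$, gravity $g$ and surface tension $T$. We use a frame moving with speed $c$, and scale lengths by $h$ and velocities by $c$. The elevation $\zeta$ and the surface potential $\varphi$ then satisfy
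\begin{equation}\label{ww}
\left\{\begin{aligned}
\p_t\zeta&=\zeta_X+G[\zeta]\varphi,\\
\p_t\varphi&=\varphi_X-\frac12\varphi_X^2+\frac{(G[\zeta]\varphi+\zeta_X\varphi_X)^2}{2(1+\zeta_X^2)}-\alpha\zeta+\beta\Big(\frac{\zeta_X}{\sqrt{1+\zeta_X^2}}\Big)_X,
\end{aligned}\right.
\end{equation}
where $G[\zeta]$ is the Dirichlet--Neumann operator, $\alpha=gh/c^2$ and $\beta=T/(hc^2)$. We take the Bond number $B=\beta/\alpha$ in $(0,1/3)$ and the speed slightly supercritical, and set
\[
\alpha=1-\ep^2,\qquad \gamma=\tfrac13-B,\qquad \mu=\ep/\sqrt\gamma,\qquad N=\ep^2\mu .
\]
The function $\ell(\xi)=\xi\coth\xi-\alpha-\beta\xi^2$ has exactly one positive zero $\kappa_\ep$, and $\ell'(\kappa_\ep)<0$. We write $\ell_0$ and $\kappa$ for $\ell$ and $\kappa_\ep$ at $\ep=0$.

In this regime the KdV soliton $\ep^2\sech^2(\mu X/2)$ resonates with capillary ripples of wave number $\kappa$. The resulting steady solutions of \eqref{ww}, called \emph{generalized solitary waves}, converge to a periodic wave, the \emph{tail}, as $X\to\pm\infty$ \cite{Beale,Sun91,IK,Lombardi}. We study the curve of even waves given by Lemma \ref{lem-profile}. It is parametrized by $|s|\le\ep^{n_0}$, where $n_0$ is a fixed integer. In a conformal coordinate $x$, the tail has leading term
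\[
s\cos(kx)-r\sin(k|x|),\qquad r=\rho(\ep,B)+O(\ep s).
\]
Thus $a=\sqrt{s^2+r^2}$ is the ripple amplitude, and $|\rho|$ is, to leading order, its least value. We also define
\begin{equation}\label{constants}
s_*=\frac{\ep\mu}{\kappa}\,\p_\ep\rho,\qquad A=\frac{\kappa^2|\ell_0'(\kappa)|}{8\gamma\mu}.
\end{equation}
Both $\rho$ and $s_*$ are exponentially small in $1/\ep$.

Let $(U_1,U_2)$ be the velocity of the wave at the surface and let $d=1-U_1$. In the unknowns $(V_1,V_2)=(\delta\zeta,\delta\varphi-U_2\delta\zeta)$, the linearization of \eqref{ww} is the operator
\begin{equation}\label{Lphys}
L=\begin{pmatrix}\p_X(d\,\cdot)&G[\zeta]\\ \beta\p_X(1+\zeta_X^2)^{-3/2}\p_X-\alpha+d\,(\p_XU_2)&d\,\p_X\end{pmatrix}
\end{equation}
on the energy space $\{V_1\in H^1(\R),\ \p_XV_2\in H^{-1/2}(\R)\}$; see \cite{SW}. A wave is \emph{spectrally stable} if $L$ has no spectrum in $\{\Re\lambda>0\}$.

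C.~Sun and Wahl\'en \cite{SW} found an index $C(\alpha,\beta)$ whose sign decides the stability of the small periodic waves which occur as tails. They describe this as a step towards the stability of generalized solitary waves. Our main result addresses that problem.

\begin{thm}\label{thm-main}
Let $B\in(0,1/3)$ and let $\ep>0$ be sufficiently small. There is a real analytic function
\[
\Theta(s)=\rho+O(\ep^{1/2}a),\qquad |s|\le\ep^{n_0},
\]
which vanishes exactly when $0$ is an eigenvalue of $L$, with the following property. If the tail is spectrally unstable, so is the wave. If the tail is spectrally stable, then $\sigma(L)\cap\{\Re\lambda>0\}$ is the set of roots with positive real part of
\begin{equation}\label{quadratic}
\lambda^2+\frac{2A}{N}\,\Theta(s)\,(s_*-s+e_1)\,\lambda+A\,\Theta(s)\,(s+e_0),
\end{equation}
where $e_0=O(\ep^{1/2}a)$ and $e_1=O(\ep^{1/2}(a+|s_*|))$ are real numbers. These roots are eigenvalues of $L$. In particular, the wave is spectrally stable if and only if its tail is spectrally stable and
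\[
\Theta(s)(s+e_0)\ge0,\qquad \Theta(s)(s_*-s+e_1)\ge0 .
\]
\end{thm}

\subsection{Stable and unstable waves}
Suppose $\Theta(s)\neq0$. Up to the errors $e_0,e_1$, the two inequalities force $s$ to lie between $0$ and $s_*$. Stability is therefore confined to an exponentially thin window.

\begin{thm}\label{thm-generic}
For all $B$ outside a discrete subset of $(0,1/3)$, the following statements hold.

\textnormal{(1) [Instability].} Let $\ep$ be small and outside a set which can accumulate only at $0$. Then all but finitely many of the waves with
\[
2(|\rho|+|s_*|)\le|s|\le\ep^{n_0}
\]
are spectrally unstable. This range contains $e^{-c_1/\ep}\le|s|\le\ep^{n_0}$ for some $c_1>0$.

\textnormal{(2) [Stability].} Assume that $C(1,B)>0$, which holds for $B$ close to $1/3$. There are $c_2>0$ and an open set of values of $\ep$, accumulating at $0$, for which $\rho\ne0$ and all waves with $c_2\le s/\rho\le2c_2$ are spectrally stable.
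\end{thm}

When $|s|\gg|\rho|+|s_*|$ and the tail is stable, the unstable eigenvalues are
\[
\lambda\approx\sqrt{A|\Theta s|}\quad\text{if }\Theta s<0,\qquad
\lambda\approx\frac{A\Theta s}{N}\pm i\sqrt{A\Theta s}\quad\text{if }\Theta s>0 .
\]
One may think of the ripples as a weak periodic potential for the soliton. In the first case the soliton slides off a maximum. In the second it oscillates in a well and emits long waves of negative energy, which amplify the oscillation. It also emits ripples, which can damp the oscillation. This is the term $s_*$, and it can prevail only inside the window.

The exceptional values of $B$ and $\ep$ in Theorem \ref{thm-generic} come only from possible zeros of $\rho$, that is, from true solitary waves. Formal asymptotics \cite{YA} predict that $\rho$ behaves like a nonzero multiple of $e^{-\pi\kappa/\mu}$, which would give $s_*\approx\pi\rho$. We neither prove nor use this. We make no claim about nonlinear stability.

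\subsection{Background on generalized solitary waves}
These waves were constructed by Beale \cite{Beale}, S.-M.~Sun \cite{Sun91}, and Iooss and Kirchg\"assner \cite{IK}. Exponentially small ripples were obtained in \cite{SS,Lombardi}. S.-M.~Sun \cite{Sun99} proved that the ripples cannot vanish when $B$ is close to $1/3$.

Stability results are available for decaying solitary waves, for instance conditional energetic stability for $B>1/3$ \cite{Mielke} and linear asymptotic stability for $B=0$ \cite{PS}. For generalized solitary waves, the rigorous results known to us concern only the tails. See \cite{HY,SW} for water waves, and Johnson and Wright \cite[Section 5]{JW} for the Whitham model.

The mechanisms described above have precedents in KdV-type models. Camassa and Wu \cite{CW} found a weak oscillatory instability for solitons held by an external force. Pelinovsky and Grimshaw \cite{PG} computed the effect of the emitted long wave. Damping by ripples was studied formally in \cite{BGK}.

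\subsection{Strategy of the proof}
The eigenvalues in question can be exponentially close to the essential spectrum, and the coefficients of $L$ do not decay. We avoid exponential asymptotics by expressing every exponentially small quantity through exact solutions.

In Section \ref{sec-prelim} we reduce the eigenvalue problem to an ODE, locally in $\lambda$. In Section \ref{sec-energy} we exclude spectrum at frequencies where all linear waves have positive energy. In Section \ref{sec-away} we exclude the remaining eigenvalues with $|\lambda|\gtrsim\ep^3$. Two limit problems appear there: a Schr\"odinger equation with a repulsive potential, and the linearized KdV equation.

Section \ref{sec-origin} is the main part. We allow the eigenfunction a jump at the crest, and obtain an analytic function $E(\Lambda)$, $\Lambda=2\lambda/N$, which is close to $4\Lambda^2+4\Lambda^3+\cdots$. Its two small zeros are determined by $E(0)$ and $E'(0)$. A Green identity expresses these two numbers through the derivatives of the wave with respect to position and speed. Reversibility shows that both numbers, and all their error terms, contain the same factor $\Theta$. No lower bound on $\Theta$ is therefore needed.

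\medskip
\noindent\textbf{Notation.} We put $Q(t)=\sech^2(t/2)$ and $\cH=1-\p_t^2-3Q$. From now on $t$ is a stretched space variable. Constants may depend on $B$ and on fixed small numbers $\delta$, but not on $\ep$ or $s$. We write $O^*(f)$ for $O(\ep^{-j}|f|)$ with an absolute exponent $j$. Finitely many such exponents occur, and $n_0$ is chosen much larger than all of them. For $z,\tilde z\in\C^2$ we put $\tilde z\wedge z=\tilde z_1z_2-\tilde z_2z_1$.

\section{Spectral preliminaries}\label{sec-prelim}

\subsection{Conformal variables}
Let $D=-i\p_x$, $M=D\coth D$ and $K=M^{-1}$. Given a small real function $w$, define the Levi-Civita variables $\tau=Mw$ and $\theta=w'$, and set
\[
X'+i\eta'=e^{\tau+i\theta},\qquad X(0)=0,\qquad \eta=K(X'-1).
\]
Then $X+i\eta$ extends to a conformal map of a strip of depth one onto a fluid domain with surface $\zeta(X(x))=\eta(x)$. The flow with relative potential $-x$ is a steady solution of \eqref{ww} if and only if
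\begin{equation}\label{bernoulli}
\mathcal B:=\tfrac12e^{-2\tau}+\alpha\eta-\beta e^{-\tau}\theta'=\tfrac12 .
\end{equation}
This equation is equivalent to
\begin{equation}\label{steady}
\ell(D)w=\cN(w):=\tau-\sinh\tau+\alpha\big(e^\tau K(e^\tau\cos\theta-1)-w\big).
\end{equation}
We need analytic dependence of the waves on the parameters, so the next lemma is proved in Appendix \ref{app-profile}.

\begin{lem}\label{lem-profile}
There is a positive continuous function $\ep_0(B)$ such that, for $0<\ep<\ep_0(B)$ and $|s|\le\ep^{n_0}$, equation \eqref{steady} has an even solution $w$ and a periodic solution $P(kx)$ with the following properties.

\textnormal{(1)} $P$ is $2\pi$-periodic and is a translate of an even function. With a constant $\bar P$,
\[
P(\vartheta)=s\cos\vartheta-r\sin\vartheta+\bar P+O(a^2),\qquad |\bar P|+|k-\kappa_\ep|\lesssim a^2/\ep^2 .
\]

\textnormal{(2)} For $x\in\R$ and $0\le j\le12$,
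\[
\big|\p_x^j\big(w-P(kx)-\ep^2Q(\mu x)\big)\big|\lesssim\ep^{3+j}e^{-\mu x/2}.
\]

\textnormal{(3)} $r$, $k$, $P$ and $w(\cdot/k)$ are real analytic in $(s,\ep,B)$. With $\rho=r|_{s=0}$ and some $c_3>0$,
\[
r=\rho+O(\ep s),\qquad \p_\ep r=\p_\ep\rho+O(s),\qquad |\rho|+|\p_\ep\rho|\le e^{-c_3/\ep}.
\]
For $\vartheta\ge0$, the function $\p_\ep(w(\vartheta/k)-P(\vartheta))$ and its first twelve derivatives are $O(\ep e^{-\mu\vartheta/2k})$.
\end{lem}

In these variables $d=e^{-\tau}\cos\theta$, $U_2=-e^{-\tau}\sin\theta$ and $G[\zeta]=(X')^{-1}D\tanh D$. In the spirit of Plotnikov \cite{Plotnikov}, put $u=(y,v)=(dV_1,\p_xV_2)$. Substituting in \eqref{Lphys} and using $\mathcal B'=0$, we find
\begin{equation}\label{L}
Lu=(m^{-1}F_1',\,F_2'),\qquad F_1=y-Kv,\qquad F_2=m^{-1}(v-Sy),\qquad Sy=-(py')'+qy,
\end{equation}
where
\[
m=e^{2\tau},\qquad p=\beta e^\tau,\qquad q=\alpha e^{3\tau}\cos\theta+\theta'-\beta e^\tau(\tau''+\theta'^2).
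\]
The space is now $Y=H^1\times H^{-1/2}$ and the domain is $H^{5/2}\times H^1$. The eigenvalue problem is
\begin{equation}\label{evp}
F_1'=\lambda my,\qquad F_2'=\lambda v .
\end{equation}
Write $V=(m,p,q)$, and let $V^\pm$ be the coefficients for the two tails $P(\pm kx)$. These are translates of each other. By Lemma \ref{lem-profile}, with six derivatives,
\begin{equation}\label{coeff}
V^\pm=(1,\beta,\alpha)+O(a),\qquad V-V^\pm=\ep^2Q(\mu x)(2,B,3)+O(\ep^3e^{\mp\mu x/2}).
\end{equation}

The reflection $u^\sharp(x)=u(-x)$ maps solutions of \eqref{evp} at $\lambda$ to solutions at $-\lambda$. Suppose $(g_1,g_2)\neq0$ annihilates the range of $L-\lambda$. It is smooth by ellipticity, and $(g_2'/m,(g_1/m)')^\sharp$ is an eigenfunction for $\lambda$. Hence every point of $\sigma(L)$ is an approximate eigenvalue. Localizing Weyl sequences in the usual way gives
\begin{equation}\label{weyl}
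\sigma(L)=\sigma(L_{\rm per})\cup\{\text{eigenvalues of }L\},
\end{equation}
where $L_{\rm per}$ has the coefficients $V^+$. In particular, an unstable tail makes the wave unstable.

\subsection{Study of the constant operator}
For constant $V$, the exponential $e^{i\xi x}$ occurs in a solution of \eqref{evp} exactly when
\begin{equation}\label{disp}
\Delta(\xi,\lambda):=(m\lambda-i\xi)^2+\xi\tanh\xi\,(q+p\xi^2)=0 .
\end{equation}
Let $L_0$ be the operator with $V=V_0:=(1,B,1)$. Its symbol has the eigenvalues $i\sigma_\pm(\xi)$, where
\[
\sigma_\pm(\xi)=\xi\pm\omega(\xi),\qquad \omega(\xi)=\sqrt{\xi\tanh\xi\,(1+B\xi^2)},\qquad \sigma_+(\xi)=-\sigma_-(-\xi).
\]
We use the following known facts; see the proof of \cite[Lemma 2.1]{SW}. The function $\sigma_-$ is positive exactly on $(0,\kappa)$. It has a single critical point $\kappa_c\in(0,\kappa)$ in $\R\setminus\{0\}$, and $\sigma_-''<0$ on $[\kappa_c,\infty)$. We put $\sigma_c=\sigma_-(\kappa_c)$.

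\begin{lem}\label{lem-roots}
Let $V=V_0$ and $0<\sigma_0\le\sigma_c$. Then $\Delta(\cdot,i\sigma_0)$ has four real zeros, counted with multiplicity, and
\[
0<\xi_3<\xi_1\le\xi_2<\xi_4+2\kappa<\kappa .
\]
Equality holds only for $\sigma_0=\sigma_c$.
\end{lem}
\begin{proof}
The equation $\sigma_-=\sigma_0$ has two roots $\xi_1\le\kappa_c\le\xi_2$. The equation $\sigma_+=\sigma_0$ has one root $\xi_3\in(0,\xi_1)$ and one root $\xi_4<-\kappa$. By concavity, $\sigma_-(2\kappa-\xi_2)<-\sigma_-(\xi_2)=\sigma_-(-\xi_4)$. Hence $-\xi_4<2\kappa-\xi_2$.
\end{proof}

\subsection{Reduction to an ordinary differential equation}
The next lemma is a linear center manifold reduction, of the kind used for nonlocal equations in \cite{FS}.

Fix $\lambda_0=i\sigma_0$ with $0\le\sigma_0\le\sigma_c$. At $(\lambda_0,V_0)$, the polynomially bounded solutions of \eqref{evp} form a space of dimension $n=4$ if $\sigma_0>0$, and $n=6$ if $\sigma_0=0$. Choose $n$ linear forms $W[u]$ which are coordinates on this space. For $\sigma_0>0$ we take integrals against test functions. For $\sigma_0=0$ we take the values at $x=0$ of
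\begin{equation}\label{W}
W=(y_l,\,y_l',\,F_1,\,F_2,\,y_r,\,y_r'/\kappa),\qquad y_l=y+\kappa^{-2}y'',\quad y_r=-\kappa^{-2}y''.
\end{equation}
These are coordinates because the equations at $(0,V_0)$ say that $F$ is constant and $\ell_0(D)y=F_1+F_2$. The subscripts stand for ``long'' and ``ripple''.

\begin{lem}\label{lem-ode}
There is $b>0$ such that the following holds for $(\lambda,V)$ near $(\lambda_0,V_0)$ in $\C\times C^6_b$. Applying the forms $W$ at each point $x$ maps the solutions of \eqref{evp} in $\mathcal Y_b=\cosh(bx)(H^{11/2}\times H^4)$ bijectively onto the solutions of an equation
\[
W'=\sM(\lambda,V(x+\cdot))\,W .
\]
Moreover $\|u(x+\cdot)\|_{\mathcal Y_b}\lesssim|W(x)|$. The matrix $\sM$ is analytic, and $|\p_V\sM[\tilde V]|\lesssim\|\sech(bx)\tilde V\|_{C_b^6}$.
\end{lem}
\begin{proof}
Write \eqref{evp} as $\mathcal Tu=0$, with $\mathcal T$ taking values in $\cosh(bx)(H^4\times H^{5/2})$. Let $\mathcal T_0$ be its value at $(\lambda_0,V_0)$. Choose $b$ so small that $\Delta(\cdot,\lambda_0)$ is holomorphic and has only real zeros in $|\Im\xi|\le3b$.

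The Fourier multiplier $\mathcal T_0$ is invertible on the spaces with weights $e^{\pm bx}$ and $e^{\pm2bx}$. Splitting a function with a smooth cutoff, we obtain a single right inverse $\mathcal R$ of $\mathcal T_0$ on both $\mathcal Y_b$ and $\mathcal Y_{2b}$. The kernel of $\mathcal T_0$ is the same $n$-dimensional space in both. Hence
\[
\ker\mathcal T=(I+\mathcal R(\mathcal T-\mathcal T_0))^{-1}\ker\mathcal T_0,
\]
and the forms $W$ remain coordinates on this space. Thus $W'(0)$ is a linear function $\sM(\lambda,V)$ of $W(0)$. Translation gives the ODE, and counting dimensions gives the bijection. For the last bound, differentiate the displayed formula and regard $\p_V\mathcal T[\tilde V]$ as an operator from the weight $\cosh(bx)$ to the weight $\cosh(2bx)$.
\end{proof}

Let $\sM(x)$, $\sM^\pm(x)$ and $\sM_0$ be the matrices for $V$, $V^\pm$ and $(1,\beta,\alpha)$. Let $\sM_1$ be the derivative of $\sM$ at $(\lambda_0,V_0)$ in the constant direction $(2,B,3)$. By \eqref{coeff} and the lemma, for $\pm x\ge-1$,
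\begin{equation}\label{Mexp}
\sM^\pm=\sM_0+O(a),\qquad \sM-\sM^\pm=\ep^2Q(\mu x)\sM_1+O\big(\ep^2(\ep+|\lambda-\lambda_0|)e^{-\mu|x|/2}\big).
\end{equation}

For $\lambda_0=0$ the ODE reads
\begin{equation}\label{ode0}
\begin{aligned}
y_l''&=\gamma^{-1}\big(\ep^2(1-3Q(\mu x))y_l-F_1-F_2\big)+O(\ep^3+|\lambda|)\,y_l+O(\ep^2+|\lambda|)\,(y_l',F,y_r,y_r'),\\
F_1'&=\lambda m(y_l+y_r),\qquad F_2'=\lambda\big(qy-p'y'+p\kappa^2y_r+mF_2\big),\qquad y_r''+\kappa^2y_r=-y_l''.
\end{aligned}
\end{equation}
The second line is exact. For the first line, note that $y_l''=-(F_1+F_2)/\gamma$ at $(0,V_0)$. For constant $V$ and $\lambda=0$, the constant pair $(y,v)=(1,q)$ is a solution, with $F=(1-q,0)$. The coefficient of $y_l$ is therefore $(1-q)/\gamma+O(|V-V_0|^2)$. Now apply \eqref{Mexp}. The tails satisfy \eqref{ode0} with $Q$ replaced by $0$. The reflection acts on $W$ by $R=\diag(1,-1,1,1,1,-1)$.

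Put $c_0=1/\sigma_-'(\kappa)<0$. For small $\lambda$ and $\ep$, the matrix $\sM_0$ has two \emph{ripple} eigenvalues $\nu_\pm$ and four small \emph{long} eigenvalues $\nu_1,\dots,\nu_4$. By \eqref{disp},
\begin{equation}\label{exponents}
\nu_\pm=\pm i\kappa_\ep+c_\ep\lambda\pm i\tilde c_\ep\lambda^2+O(\lambda^3),\qquad \prod_{j=1}^4|c'\lambda-\nu_j|\asymp|\lambda|^2\quad\text{for $c'$ near $c_0$}.
\end{equation}
Here $c_\ep\to c_0$, and $\tilde c_\ep$ has a nonzero limit since $\sigma_-''(\kappa)\ne0$. The second relation holds because $\Delta=\lambda^2((1-c')^2-\alpha c'^2+O(\lambda^2))$ when $i\xi=c'\lambda$.

\section{Exclusion of unstable spectrum at frequencies of positive energy}\label{sec-energy}

\begin{thm}\label{thm-energy}
Let $\delta>0$. For small $\ep$, neither $L$ nor $L_{\rm per}$ has spectrum with $\Re\lambda>0$ at distance at least $\delta$ from $i[-\sigma_c,\sigma_c]$.
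\end{thm}
\begin{proof}
The operator $L$ is skew-symmetric for the bounded Hermitian form
\[
\mathcal E(u)=\langle Sy,y\rangle+\langle Kv,v\rangle-2\Re\langle y,v\rangle .
\]
The operator $L_0$ is skew-adjoint for the norm $\|u\|^2=\langle(1-B\p_x^2)y,y\rangle+\langle Kv,v\rangle$ of $Y$. On the mode $i\sigma_\pm(\xi)$, the form $\mathcal E_0$ associated with $L_0$ equals $\pm\sigma_\pm/\omega$ times the squared norm. This factor is positive when $|\sigma_\pm|>\sigma_c$, and it tends to $1$ at infinity.

Let $\Pi$ be the spectral projection of $L_0$ onto $|\lambda|\le\sigma_c+\delta/2$. Then $\mathcal E_0$ is coercive on $\ker\Pi$. Since $\Pi$ is supported on bounded frequencies, $\Pi(L-L_0)=O(\ep^2)$ on $Y$.

Let $\lambda$ be as in the statement, and suppose that $\|u_j\|=1$ and $(L-\lambda)u_j\to0$. Applying $\Pi$ gives $\limsup\|\Pi u_j\|\lesssim\ep^2$. As $\mathcal E-\mathcal E_0=O(\ep^2)$, we get $\liminf\mathcal E(u_j)>0$. But skew-symmetry gives $(\Re\lambda)\mathcal E(u_j)\to0$, a contradiction. The same proof applies to $L_{\rm per}$.
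\end{proof}

\section{Absence of eigenvalues away from the origin}\label{sec-away}

\begin{thm}\label{thm-away}
Let $\delta>0$. If $\ep$ is small and the tail is spectrally stable, then $L$ has no eigenvalue with $\Re\lambda>0$ and $|\lambda|\ge\delta N/2$.
\end{thm}
\begin{proof}
Suppose there are such eigenvalues along a sequence $\ep\to0$. By Theorem \ref{thm-energy} and complex conjugation, we may assume that $\lambda\to\lambda_0=i\sigma_0$ with $0\le\sigma_0\le\sigma_c$. We pass to subsequences without comment.

\smallskip
\textbf{Step 1: Removal of the tails.}
The differences of the eigenvalues of $\sM_0$ stay at distance $\gtrsim\ep^6$ from $ik\mathbb Z\setminus\{0\}$. This follows from Lemma \ref{lem-roots} if $\sigma_0>0$, and from \eqref{exponents} if $\sigma_0=0$. Hence $\p_x-[\sM_0,\cdot\,]$ has an inverse of norm $O^*(1)$ on periodic matrices of mean zero.

The contraction principle now gives a periodic matrix $\Psi=I+O^*(a)$ and a constant matrix $\sB=\sM_0+O^*(a)$ such that $\Psi'=\sM^+\Psi-\Psi\sB$. A translate of $\Psi$ conjugates the left tail to the same $\sB$. We glue the two conjugations with a cutoff near $x=0$. The ODE becomes
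\[
Z'=(\sB+\sK(x))Z,\qquad \sK=\sM-\sM^\pm+O^*(a)e^{-\mu|x|/2}\quad(\pm x\ge0).
\]
Since the tail is stable, $\sB$ has no imaginary eigenvalue when $\Re\lambda>0$. Let $\sG$ be its decaying Green's function. The eigenfunction gives a bounded solution $Z\ne0$ of
\begin{equation}\label{BS}
Z=\sG*(\sK Z).
\end{equation}
This is impossible if, in some coordinates, $\sG$ is uniformly bounded and $\|\sK\|_{L^1}\to0$.

If $0<\sigma_0<\sigma_c$, then $\sB$ tends to a matrix with simple eigenvalues, and $\|\sK\|_{L^1}\lesssim\ep$. This case is therefore excluded.

\smallskip
\textbf{Step 2: The threshold $\sigma_0=\sigma_c$.}
The limit of $\sB$ has a Jordan block at $i\kappa_c$ and the simple eigenvalues $i\xi_3,i\xi_4$. Choose coordinates in which this limit is in Jordan form. After a conjugation by $I+o(1)$, the matrix $\sB$ is block diagonal, with first block
\[
\nu_mI+\begin{pmatrix}0&1\\\nu^2&0\end{pmatrix},\qquad \Re\nu\ge0,\qquad \nu_m=i\kappa_c+O(|\lambda-\lambda_0|+\ep^2).
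\]
For constant coefficients, \eqref{disp} gives, to first order,
\[
\nu^2=\frac{2}{|\sigma_-''(\kappa_c)|}\Big(-i\lambda-\frac{\kappa_c-\sqrt{\kappa_c\tanh\kappa_c\,(q+p\kappa_c^2)}}{m}\Big).
\]
We draw three consequences. First, $|\lambda-\lambda_0|\lesssim|\nu|^2+\ep^2$. Second, the right side increases with each of $m,p,q$, so the entry $c_*=(\sM_1)_{21}$ is positive. Third, $\Re(\nu_m-\nu)<0<\Re(\nu_m+\nu)$. This holds when $\lambda-\lambda_0$ is a fixed small positive number, and no eigenvalue crosses the imaginary axis while $\Re\lambda>0$.

If $|\nu|/\ep\to\infty$, replace $Z_2$ by $Z_2/|\nu|$. Then $\sG$ is bounded and $\|\sK\|_{L^1}\lesssim\ep/|\nu|\to0$, a contradiction.

Otherwise $\nu/\mu\to\hat\nu$. Replace $Z_2$ by $Z_2/\mu$, multiply $Z$ by $e^{-i\kappa_cx}$, put $t=\mu x$, and normalize $\sup|Z|=1$. By \eqref{BS} we have $Z_3,Z_4=O(\ep)$, and
\[
|Z_2\pm(\nu/\mu)Z_1|\lesssim e^{-|t|/2}\qquad(\pm t\ge0).
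\]
The equation for $Z_1$ then gives $|Z_1(\pm t)|\le|Z_1(\pm t_0)|+O(e^{-t_0/2})$ for $t\ge t_0\ge0$. So $Z_1$ has a bounded, nonzero, locally uniform limit $\phi$, and
\[
\phi''=(\hat\nu^2+c_*\gamma Q)\phi,\qquad \phi'\pm\hat\nu\phi\to0\quad(t\to\pm\infty).
\]
Multiplying by $\bar\phi$ and integrating, we obtain, as $t_0\to\infty$,
\[
\hat\nu\big(|\phi(t_0)|^2+|\phi(-t_0)|^2\big)+\int_{-t_0}^{t_0}\big(|\phi'|^2+(c_*\gamma Q+\hat\nu^2)|\phi|^2\big)\,dt\to0 .
\]
If $\hat\nu=0$, this gives $\phi=0$. If $\hat\nu\neq0$, multiply by $\overline{\hat\nu}$ and take real parts. For $\Re\hat\nu>0$ we get $\phi=0$. For $\Re\hat\nu=0$ we get $\phi,\phi'\to0$ at infinity, and then $\phi=0$ by Gronwall's inequality. Each case is a contradiction.

\smallskip
\textbf{Step 3: The long wave regime $\sigma_0=0$.}
Let $\Lambda=2\lambda/N$. Put $\varsigma=\mu$ if $\Lambda$ converges, and $\varsigma=|\lambda|^{1/3}$ if $|\Lambda|\to\infty$. Rescale the components as $(y_l,\,y_l'/\varsigma,\,F/\varsigma^2,\,\varsigma^{-1/2}(y_r,y_r'/\kappa))$. By \eqref{ode0},
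\[
\sB=\diag(\varsigma\sB_l,\sB_r)+o(\varsigma),
\]
with fixed matrices $\sB_l$ and $\sB_r$. The eigenvalues of $\sB_r$ are $\pm i\kappa$. The matrix $\sB_l$ has the simple eigenvalue $0$, which belongs to the decoupled component $F_1-F_2$. Its other eigenvalues are the roots of $\nu-\nu^3=\lim\Lambda$ in the first case, and the cube roots of a nonzero number in the second. All imaginary eigenvalues are simple, so $\sG$ is uniformly bounded.

If $|\Lambda|\to\infty$, then $\|\sK\|_{L^1}\lesssim\ep/\varsigma\to0$, a contradiction.

Suppose that $\Lambda\to\Lambda_0$, so that $\Lambda_0\ne0$ and $\Re\Lambda_0\ge0$. Exactly one root $\nu_0$ of $\nu-\nu^3=\Lambda_0$ has negative real part. Of the three corresponding eigenvalues of $\sB$, only the one near $\mu\nu_0$ has negative real part. Indeed, this is so at $\Lambda+1$, and no eigenvalue crosses the axis in between.

In the variable $t=\mu x$, the matrix $\sK$ converges in $L^1$ to the single entry $-3Q$ acting on $y_l$. Normalize $\sup|Z|=1$ and pass to the limit in \eqref{BS}. The component $y_l$ converges to a bounded solution $\phi\ne0$ of
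\begin{equation}\label{kdv}
(\cH\phi)'=\Lambda_0\phi
\end{equation}
which decays exponentially as $t\to+\infty$. Such solutions are multiples of the classical solution
\[
\p_t\big[e^{\nu_0t}(\nu_0-\tanh(t/2))^2\big];
\]
compare \cite{PW}. As $t\to-\infty$, this function is asymptotic to $\nu_0(\nu_0+1)^2e^{\nu_0t}$. Since $\Lambda_0\neq0$, we have $\nu_0\ne-1$, so it is unbounded. This contradiction completes the proof.
\end{proof}

\section{The spectrum near the origin}\label{sec-origin}

In this section $\Lambda=2\lambda/N$ and $|\Lambda|\le2\delta$, where $\delta$ is small and fixed. We use $t=\mu x$ and the variables $Z=(y_l,\Xi,\bF,z)$, where
\[
\Xi=-\frac{2y_l'}{\mu},\qquad \bF=\frac F{\ep^2},\qquad z=\varpi\Big(y_r,\frac{y_r'}{\kappa}\Big),\qquad \varpi^2=\frac{|\ell_0'(\kappa)|}{\gamma\mu}.
\]
Up to an error matrix of size $O(\ep^{1/2})$, the system \eqref{ode0} becomes
\begin{equation}\label{limit}
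\p_ty_l=-\tfrac12\Xi,\qquad \cH y_l=\bF_1+\bF_2,\qquad \p_t\bF_1=\p_t\bF_2=\tfrac12\Lambda y_l,\qquad \p_tz=\frac\kappa\mu(z_2,-z_1).
\end{equation}
The tails satisfy the same system with $Q=0$. The two error matrices differ by $O(\ep^{1/2}e^{-|t|/2})$.

For $Q=0$, the system \eqref{limit} has exponents near $1$ and $-1$, and four exponents whose real parts are $O(\delta)$. The rotation of $z$ can be removed by a unitary change of variables. By roughness of dichotomies \cite{Coppel}, each tail therefore has a four-dimensional \emph{center space}, which is $O(\ep^{1/2})$-close to that of \eqref{limit}. The values of $(\bF,z)$ at $t=0$ are coordinates on it. If $\bF=0$ there, then $|y_l|+|\Xi|\lesssim\ep^{1/2}|z|$.

By variation of constants, the solutions which are $O(e^{t/8})$ as $t\to+\infty$ form a space of dimension five. We call them \emph{admissible} at $+\infty$. Each differs by $O(e^{-t/4})$ from a unique center solution of the right tail, whose coordinates we denote by $(\bF^+,z^+)$. We define $(\bF^-,z^-)$ at $-\infty$ in the same way. These spaces and maps are analytic in $\Lambda$, and $O(\ep^{1/2})$-close to those of \eqref{limit}.

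We put
\[
\mathfrak g=\frac{\kappa\varpi}{N}\asymp\ep^{-7/2},\qquad \fa=\mathfrak g\,a,\qquad \fb=\mathfrak g\,(a+|s_*|),
\]
so that $A=N^2\mathfrak g^2/8$. The next lemma is proved in Appendix \ref{app-exact}.

\begin{lem}[Two exact solutions]\label{lem-exact}
There are an odd function $u_*$ and an even function $u_c$, both of polynomial growth, with $Lu_*=0$ and $Lu_c=(N/2)u_*$. They converge exponentially to solutions of the same equations for the tails. The function $u_*$ has $F=0$ and $\Xi(0)=1$. The coordinates of these limits at $x=0$ satisfy
\[
z_*^\pm=\mathfrak g\,(\mp r,-s)+O(\ep\fa),\qquad z_c^\pm=\tfrac12\mathfrak g\,(0,\pm s_*)+O(\ep\fb),\qquad \bF_c^\pm=O(\ep\fa).
\]
\end{lem}

\subsection{The conditions at infinity}
Ripples overtake the soliton, while long waves fall behind it. A long wave changes the frequency of the ripples on which it rides, and so shifts their phase by an amount of order $1/\lambda$. This accounts for the pole in the next lemma.

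\begin{lem}\label{lem-tails}
Assume that the tail is stable. There are analytic matrices $\Gamma^\pm(\Lambda)=O(\ep)$ and a constant linear form $\Gamma_0=O(\ep^2)$, with
\[
\Gamma^+(0)=O(\ep^2\fa),\qquad \Gamma^+(0)z_*^+=0,
\]
such that the following holds for $\Re\Lambda>0$. A solution tends to zero at $+\infty$, respectively at $-\infty$, if and only if it is admissible there and
\begin{equation}\label{radiation}
\bF^+=\Gamma^+z^+,\qquad\text{respectively}\qquad z^-=\Lambda^{-1}(\Gamma_0\bF^-)\,z_*^-+\Gamma^-\bF^- .
\end{equation}
The decay is then exponential.
\end{lem}
\begin{proof}
Consider either tail in the unscaled variables \eqref{W}, and translate it so that it is even. Its monodromy matrix is close to a unipotent matrix. Let $\sB(\lambda)$ be $k/2\pi$ times its principal logarithm. This matrix is analytic in a disc $|\lambda|\le\delta_0$ independent of $\ep$. It is $O(a)$-close to the matrix obtained for $a=0$, $k=\kappa_\ep$. Reversibility gives
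\[
\sB(-\lambda)=-R\,\sB(\lambda)R .
\]

Let $W_*$ be the initial value of the translation solution of the tail, normalized so that its last component is $1$. For $a=0$, use $y=\sin\kappa_\ep x$. In the standard basis of $\C^6$, replace $\mathbf e_6$ by $W_*$ and $\mathbf e_1$ by $\sB(0)\mathbf e_2$. This change of basis is close to the identity, commutes with $R$, and does not affect $F$. By Lemma \ref{lem-profile}(1), it is $O(a)$-close to the one for $a=0$.

In the new basis, column $6$ and rows $3,4,5$ of $\sB(0)$ vanish. The entries $(j,6)$ with $j=3,4,5$ are even in $\lambda$, so they are $O(\lambda^2)$. We now use a spatial version of the shear in \cite[Section 5]{SW}. With $\sS=\diag(1,1,1,1,1,\lambda)$,
\[
\hat\sB:=\sS\sB\sS^{-1}=\diag(I_2,\lambda I_4)\,\mathsf A(\lambda),
\]
where $\mathsf A$ is analytic, bounded, and $O(a)$-close to its value at $a=0$. For $c'$ on a small circle around $c_0$,
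\[
\lambda(c'\lambda-\hat\sB)^{-1}=\big(\diag(c'\lambda I_2,c'I_4)-\mathsf A\big)^{-1}\diag(\lambda I_2,I_4).
\]
The matrix inverted on the right has determinant $\lambda^{-4}\det(c'\lambda-\sB)$. At $a=0$ this is bounded away from zero by \eqref{exponents}, and hence it is for small $a$ as well.

Integration in $c'$ gives a spectral projection $\hat\Pi(\lambda)$ of rank two. It is analytic for $|\lambda|\le\delta_0$ and $O(a)$-close to its value at $a=0$, uniformly in $\ep$. Moreover $\hat\Pi(0)\mathbf e_1=\hat\Pi(0)\mathbf e_2=0$. Its range is a bounded graph over the last two coordinates, and its kernel is a bounded graph over the first four, because this is true at $a=0$. Undoing the shear gives two invariant spaces of $\sB$.

The first is the \emph{ripple plane}. It is analytic in $\lambda$, is $O(a)$-close to the ripple plane of $\sM_0$, and contains $W_*$ when $\lambda=0$. The second consists of the vectors
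\begin{equation}\label{long}
W+\lambda^{-1}g_0(F)\,W_*+O(a)W,
\end{equation}
with $W$ in the long space of $\sM_0$. Here $g_0=O(a)$ is a linear form in $F$ alone, and the remainder is analytic.

For $|\Lambda|\le2\delta$, apply the center projection to \eqref{long}. This projection is analytic, is $O^*(a)$-close to that of $\sM_0$, and fixes $W_*$ at $\lambda=0$. So the complement of the ripple plane in the center space, which we call the \emph{slow plane}, also has the form \eqref{long}. Now $W$ lies in the slow plane of $\sM_0$, and the remainder is $O^*(a)$. Both descriptions persist when we translate back by a bounded distance.

For $a=0$, the system \eqref{ode0} shows that $\bF=O(\ep\Lambda)z$ on the ripple plane and $z=O(\ep)\bF$ on the slow plane. Hence the two planes have the equations \eqref{radiation}, with $\Gamma^+(0)=O(a/(\ep^2\varpi))=O(\ep^2\fa)$. The vector $W_*$ is $O(N/a)$ times the limit of $u_*$. The pole therefore has coefficient $O(N^{-1}\cdot a\ep^2\cdot N/a)=O(\ep^2)$. If $a=0$ there is no pole.

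At $\Lambda=\delta$, the exponents of the ripple plane have negative real part. Those of the slow plane are close to $\lambda/(1\pm\sqrt\alpha)$ and have positive real part. Since the tail is stable, no exponent is imaginary for $\Re\Lambda>0$. The same signs thus hold on the whole half-disc, which proves the lemma.
\end{proof}

We note for later use that $\hat\sB(0)$ has rank at most two. The monodromy is thus unipotent on the center space at $\lambda=0$, whether or not the tail is stable.

\subsection{Solutions with a jump}
A \emph{broken solution} is a pair of solutions $Z^\pm$, admissible at $\pm\infty$ respectively, such that
\[
Z^+(0)-Z^-(0)=(f,0,0,0).
\]
Only $y_l$ is allowed to jump. The \emph{input} of a broken solution is $(\Xi,z^-,\bF^+)\in\C^5$, where $\Xi$ now means $\Xi(0)$. We call it \emph{steady} if $\Lambda=0$. The reflection maps broken solutions at $\Lambda$ to broken solutions at $-\Lambda$, and acts by
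\begin{equation}\label{reflect}
(f,\Xi,z^\pm,\bF^\pm)\mapsto(-f,-\Xi,Rz^\mp,\bF^\mp),\qquad Rz:=(z_1,-z_2).
\end{equation}

\begin{lem}\label{lem-broken}
Each input determines a unique broken solution. It is analytic in $\Lambda$, and its initial values and data are bounded by a constant times the input. Moreover
\begin{equation}\label{transmit}
z^+=z^-+O(\ep^{1/2})|\mathrm{input}|.
\end{equation}
For the input $(0,z^-,0)$ we have $\bF^-=O(\ep^{1/2})|z^-|$. For the input $(1,0,0)$ we have $f=f_0(\Lambda)+O(\ep^{1/2})$, where $f_0$ does not depend on $\ep$ and
\begin{equation}\label{f0}
f_0(\Lambda)=4\Lambda^2+4\Lambda^3+O(\Lambda^4).
\end{equation}
\end{lem}
\begin{proof}
This is a linear system of ten equations in ten unknowns. It is $O(\ep^{1/2})$-close to the corresponding system for \eqref{limit}, so it suffices to study the latter. There $z$ decouples and $z^+=z^-$.

Let $\Lambda=0$ and let the input vanish. Then $\bF=0$, so $y_l$ is a multiple of $Q'$ on each half-line. Since $y_l'(0)=0$ and $Q''(0)=-1/2$, both multiples vanish. The system is therefore invertible for $|\Lambda|\le2\delta$ if $\delta$ is small.

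Now take the input $(1,0,0)$. Write $\phi=y_l$ and $\psi=\bF_1+\bF_2$, so that $\cH\phi=\psi$ for $t\ne0$ and $\psi=-\Lambda\int_t^\infty\phi$. Testing with $Q'$ gives
\[
\tfrac12f_0=\int Q'\psi=-\Lambda\int Q\phi .
\]
Let $Q_1=Q+tQ'/2$. Then $\cH Q_1=-Q$ and $\int QQ_1=\int Q_1=2$. We have $\phi=Q'-\Lambda Q_1+\Lambda^2\phi_2+\cdots$, with $\cH\phi_2=\int_t^\infty Q_1$. The even part of $\phi_2$ has no jump and satisfies $\cH\phi_2^{\rm even}=1$. Hence $\int Q\phi_2=-\int Q_1=-2$, and \eqref{f0} follows.
\end{proof}

\subsection{A Green identity}
Let $u$ and $\tilde u$ solve \eqref{evp} at $\lambda$ and $-\lambda$. Let $\mathsf k$ be the convolution kernel of $K$, which is integrable and exponentially decaying. Define
\[
\Omega(x)=p\,(\tilde yy'-y\tilde y')+\iint_{x'<x<x''}\mathsf k(x'-x'')\big(v(x')\tilde v(x'')-\tilde v(x')v(x'')\big)\,dx'dx''.
\]
The derivative of the double integral is $vK\tilde v-\tilde vKv=v(\tilde y-\tilde F_1)-\tilde v(y-F_1)$. Using $v=Sy+mF_2$ and \eqref{evp}, we find that
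\begin{equation}\label{conserved}
\Omega+\lambda^{-1}(\tilde F_1F_2+F_1\tilde F_2)\quad\text{is independent of }x.
\end{equation}
If $\lambda=0$ and $F=\tilde F=0$, then $\Omega$ itself is constant.

For $V=V_0$, $y=e^{i\xi x}$, $\tilde y=e^{i\tilde\xi x}$, $v=My$ and $\tilde v=M\tilde y$, one computes
\[
\Omega(0)=\frac{\ell_0(\xi)-\ell_0(\tilde\xi)}{i(\xi+\tilde\xi)} .
\]
On the solutions at $(0,V_0)$ with $F=0$, it follows that
\[
\Omega=-\gamma(\tilde y_ly_l'-y_l\tilde y_l')+\frac{|\ell_0'(\kappa)|}{2\kappa}(\tilde y_ry_r'-y_r\tilde y_r').
\]
By Lemma \ref{lem-ode}, for the wave and for its tails we therefore have
\[
\frac{2\,\Omega}{\gamma\mu}=\tilde y_l\,\Xi-y_l\,\tilde\Xi+\tilde z\wedge z+O(\ep)|Z||\tilde Z| .
\]

Now let $u,\tilde u$ be broken solutions with bounded inputs and $\bF^+=\tilde\bF^+=0$. On each side, the constant \eqref{conserved} equals its value for the limiting center solutions. We subtract the two sides at $x=0$, where the terms in $F$ cancel. This gives
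\begin{equation}\label{green}
\tilde f\,(\Xi+O(\ep))-f\,(\tilde\Xi+O(\ep))=\tilde z^+\wedge z^+-\tilde z^-\wedge z^-+O(\ep)\sum_\pm|\tilde z^\pm||z^\pm|+\mathcal R_- .
\end{equation}
The terms $O(\ep)$ are linear or bilinear forms, analytic in $\Lambda$. We use the identity in two cases. If $\Lambda=0$, then $\mathcal R_-=0$. If $z^-=\tilde z^-=0$, then $\mathcal R_-=O(|\bF^-||\tilde\bF^-|/|\Lambda|)$.

\subsection{The first two Taylor coefficients}
Let $u^0(\Lambda)$ be the broken solution with input $(1,0,0)$, and denote its values of $(f,z^+,\bF^-)$ by $(\cD,\cZ,\cF)(\Lambda)$. Let $u^*(\Lambda)$ be the broken solution with input $(1,z_*^-,0)$, so that $u^*(0)=u_*$. Its jump $f^*(\Lambda)$ vanishes at $0$. Finally, let $\fr=\cZ_1(0)$.

\begin{lem}\label{lem-taylor}
The following estimates hold.

\textnormal{(1)} $\cZ(0)=\fr\,(1,O(\ep^{1/2}))$, \ $\fr=-2\mathfrak g\,r+O(\ep^{1/2}\fa)$, \ and \ $\cZ'(0)=\mathfrak g\,(0,s_*)+O(\ep^{1/2}\fb)$.

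\textnormal{(2)} $\cD(0)=-\fr\,(\mathfrak g\,s+O(\ep^{1/2}\fa))$. A steady broken solution with $\Xi=0$ has $|f|\lesssim|\fr|\,|\mathrm{input}|$.

\textnormal{(3)} $\cF(0)=0$, \ $\cF'(0)=O(\ep^{1/2}\fr)$, \ and \ $(f^*)'(0)=O(\fr)$.

\textnormal{(4)} $\cD'(0)=-\fr\,(\mathfrak g\,s_*+O(\ep^{1/2}\fb))$.
\end{lem}
\begin{proof}
(1) The even part of $u^0(0)$ has input $(0,R\cZ(0)/2,0)$ and $z^+=\cZ(0)/2$. So \eqref{transmit} gives $|\cZ_2(0)|\lesssim\ep^{1/2}|\cZ(0)|$.

The difference $u^*-u^0$ has input $(0,z_*^-,0)$. By \eqref{transmit},
\[
\cZ(\Lambda)=z^+(u^*(\Lambda))-z_*^-+O(\ep^{1/2}\fa),
\]
and Cauchy's estimate allows us to differentiate this relation. At $\Lambda=0$ it gives the formula for $\fr$. Next, $\p_\Lambda u^*(0)-u_c$ is a steady broken solution with input $-(0,z_c^-,\bF_c^+)$. Hence $\p_\Lambda z^+(u^*)(0)=z_c^+-z_c^-+O(\ep^{1/2}\fb)$. Lemma \ref{lem-exact} now gives $\cZ'(0)$.

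(2) Apply \eqref{green} with $u=u^0(0)$ and $\tilde u=u_*$. We get
\[
-\cD(0)(1+O(\ep))=z_*^+\wedge\cZ(0)+O(\ep\fa\fr),
\]
which is the first claim. For the second, we may replace the solution by its odd part, which has the same jump and has $F=0$. We then apply \eqref{green} to this odd part and $\tilde u=u^0(0)$. Every term other than $f(1+O(\ep))$ contains $\cD(0)$ or $\cZ(0)$.

(3) We have $\cF(0)=0$ because $F$ is constant at $\Lambda=0$. Let $u(\Lambda)$ be a family with fixed bounded input such that $u(0)$ is odd. Then $u(\Lambda)+u(-\Lambda)^\sharp$ is a broken solution at $\Lambda$ which vanishes at $\Lambda=0$. Dividing by $2\Lambda$, we see that the odd part of $\p_\Lambda u(0)$ is a steady broken solution. It has $\Xi=0$ and, being odd, $F=0$. By \eqref{reflect} and (2),
\[
\p_\Lambda f(0)=O(\fr),\qquad \p_\Lambda\bF^-(0)=\p_\Lambda\bF^+(0)=0 .
\]
This applies to $u^*$. It also applies to the family with input $(1,-R\cZ(0)/2,0)$, whose value at $0$ is the odd part of $u^0(0)$. That family differs from $u^0$ by a solution with input $(0,O(\fr),0)$. Lemma \ref{lem-broken} and Cauchy's estimate give the bound on $\cF'(0)$.

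(4) Apply \eqref{green} to $u^0(\Lambda)$ and $u^0(-\Lambda)$, and differentiate at $\Lambda=0$. By (3), the derivative of $\mathcal R_-$ is $O(\ep\fr^2)$. Therefore
\[
-2\cD'(0)(1+O(\ep))+O(\ep)\cD(0)=2\,\cZ(0)\wedge\cZ'(0)+O(\ep\fr\fb).
\]
The claim follows from (1) and (2).
\end{proof}

We can now impose the conditions at infinity.

\begin{prop}\label{prop-E}
Assume that the tail is stable. There is an analytic function $E=f_0+O(\ep^{1/2})$ on $|\Lambda|\le\delta$, real on the real axis, whose zeros with $\Re\Lambda>0$ are exactly the eigenvalues of $2L/N$ in that half-disc. It satisfies
\begin{equation}\label{E01}
E(0)=-\fr\,\big(\mathfrak g\,s+O(\ep^{1/2}\fa)\big),\qquad E'(0)=-\fr\,\big(\mathfrak g\,s_*+O(\ep^{1/2}\fb)\big).
\end{equation}
\end{prop}
\begin{proof}
Let $\Lambda\ne0$, and let $u[h_2,h_3]$ denote the broken solution with input $(0,h_2,h_3)$. A broken solution satisfies \eqref{radiation} if and only if it can be written as
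\[
u=h_0\,u^0+h_1\Lambda^{-1}u^*+u[h_2,h_3],\qquad h:=(h_1,h_2,h_3)=(\Gamma_0\bF^-,\ \Gamma^-\bF^-,\ \Gamma^+z^+),
\]
with $h_0\in\C$. For $u^*$, the three quantities $f$, $\bF^-$ and $\Gamma^+z^+$ vanish at $\Lambda=0$. So the pole cancels, and the condition on $h$ is an analytic linear system
\[
h=h_0\,(\Gamma_0\cF,\ \Gamma^-\cF,\ \Gamma^+\cZ)+O(\ep)\,h .
\]
It has a unique solution for each $h_0$. The broken solutions satisfying \eqref{radiation} are therefore the multiples of the one with $h_0=1$. This one is nonzero: if it vanished, then $h=0$ and $\Xi=1$. We define $E$ as its jump:
\[
E=\cD+\mathsf j(\Lambda)\,h,
\]
where $\mathsf j$ is a bounded analytic linear form. By Lemma \ref{lem-tails}, the zeros of $E$ with $\Re\Lambda>0$ are the eigenvalues. Since $h=O(\ep)$, we have $E=f_0+O(\ep^{1/2})$. All the objects involved are real for real $\Lambda$.

By Lemmas \ref{lem-tails} and \ref{lem-taylor},
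\[
h(0)=O(\ep^2\fa\fr),\qquad h'(0)=O(\ep\fb),\qquad \mathsf j(0)=O(\fr).
\]
Hence $E(0)-\cD(0)=O(\ep\fa\fr)$ and $E'(0)-\cD'(0)=O(\ep\fb\fr)$, which gives \eqref{E01}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Define $\Theta=-\fr/(2\mathfrak g)$. By Lemmas \ref{lem-profile} and \ref{lem-taylor}, $\Theta=\rho+O(\ep^{1/2}a)$.

To see that $\Theta$ is analytic in $s$, use the variable $\vartheta=kx$. The period of the tails is then fixed. The periodic and the exponentially decaying parts of the coefficients are analytic in $s$, and so is the multiplier $K(kD_\vartheta)$. The construction in Lemma \ref{lem-ode}, the center spaces and the admissible solutions inherit this analyticity. Hence so does $\fr$.

If $\fr=0$, then $u^0(0)$ has no jump and has zero data at both ends. It is thus an eigenfunction for $\lambda=0$. Conversely, let $u$ be such an eigenfunction. Its limiting center solutions tend to zero, and so they vanish, because the monodromy is unipotent. Thus $u$ is a multiple of $u^0(0)$, and $\fr=0$.

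The case of an unstable tail follows from \eqref{weyl}. Assume that the tail is stable. Fix $\delta$ so small that $0$ is the only zero of $f_0$ in $|\Lambda|\le\delta$. By \eqref{weyl}, Theorem \ref{thm-away} and Proposition \ref{prop-E}, the unstable spectrum corresponds to the zeros of $E$ with $\Re\Lambda>0$.

By Rouch\'e's theorem, $E$ has two zeros in the disc. Their symmetric functions are given by contour integrals, so
\[
E(\Lambda)=(\Lambda^2+b_1\Lambda+b_0)\,\mathcal U(\Lambda),\qquad b_0,b_1=O(\ep^{1/2}),\qquad \mathcal U=\Lambda^{-2}f_0+O(\ep^{1/2}),
\]
with real $b_0,b_1$. By \eqref{f0}, both $\mathcal U(0)$ and $\mathcal U'(0)$ equal $4+O(\ep^{1/2})$. Then \eqref{E01} gives
\[
b_0=\frac{E(0)}{\mathcal U(0)}=\frac{\mathfrak g^2}2\,\Theta\,(s+e_0),\qquad
b_1=\frac{E'(0)-b_0\,\mathcal U'(0)}{\mathcal U(0)}=\frac{\mathfrak g^2}2\,\Theta\,(s_*-s+e_1).
\]
Substituting $\Lambda=2\lambda/N$ and $A=N^2\mathfrak g^2/8$ yields \eqref{quadratic}. A real monic quadratic has no root with positive real part exactly when both its coefficients are nonnegative.
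\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
If $\rho=0$, the wave with $s=0$ decays exponentially. We use the theorem of S.-M.~Sun \cite{Sun99}: for $B<1/3$ close enough to $1/3$, and $\ep$ small enough depending on $B$, the water wave problem has no small exponentially decaying solitary wave of KdV type. We need this for only one value of $B$.

It follows that the real analytic function $\rho$ is not identically zero on the connected set $\{0<\ep<\ep_0(B)\}$. The values of $B$ with $\rho(\cdot,B)\equiv0$ therefore form a discrete subset of $(0,1/3)$. Fix any other $B$. The small zeros of $\rho(\cdot,B)$ can accumulate only at $0$.

(1) Let $\rho\ne0$. Then $\Theta(0)\ne0$, so $\Theta$ has finitely many zeros. If $|s|\ge2(|\rho|+|s_*|)$, then $a\le2|s|$. Hence $s+e_0$ and $s_*-s+e_1$ are nonzero and of opposite signs. Unless $\Theta(s)=0$, the criterion of Theorem \ref{thm-main} fails.

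(2) The tails are stable by Lemma \ref{lem-tailstable}. The function $e^{c_3/\ep}\rho^2$ tends to $0$ with $\ep$, and does not vanish identically on any interval. Its derivative is thus positive on an open set which accumulates at $0$. On this set $\rho\neq0$ and $\p_\ep\rho/\rho>c_3/(2\ep^2)$, so that
\[
\frac{s_*}{\rho}>3c_2,\qquad c_2:=\frac{c_3}{6\kappa\sqrt\gamma}.
\]
Let $c_2\le s/\rho\le2c_2$. Then $a\asymp|\rho|$. For small $\ep$, the three numbers $\Theta(s)$, $s+e_0$ and $s_*-s+e_1$ all have the sign of $\rho$. The wave is stable by Theorem \ref{thm-main}.
\end{proof}

\appendix

\section{Wave profiles}\label{app-profile}

We prove Lemma \ref{lem-profile}. As in Beale's method \cite{Beale}, one ripple coefficient is used to satisfy the solvability condition at the wave number $\kappa_\ep$. All estimates are locally uniform in $B$. We write $R_0=(1-\p_t^2)^{-1}$, with $t=\mu x$.

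\smallskip
\textbf{Step 1: The periodic waves.}
We have $\ell(0)=\ep^2$, and $|\ell(j\kappa_\ep)|\gtrsim j^2$ for $|j|\ge2$. Prescribe the first harmonic $s\cos\vartheta-r\sin\vartheta$, with complex $|s|,|r|\le\ep^4$. The other harmonics are found by contraction. By rotation and reflection symmetry, the bifurcation equation is the scalar equation
\[
\ell(k)=\mathcal M(s^2+r^2,k),\qquad \mathcal M=O\big((|s|^2+|r|^2)/\ep^2\big).
\]
It determines $k$, since $\ell'(\kappa_\ep)\ne0$. Thus $P$ and $k$ are holomorphic in $(s,r)$. At second order only the mean of $P$ contains the factor $\ep^{-2}$, and the terms of higher order are $O^*(a^3)$. This proves (1).

\smallskip
\textbf{Step 2: An exponentially accurate core.}
Let $\mathcal X$ be the algebra of even functions of $t$ with the norm
\[
\|f\|_{\mathcal X}^2=\sum_\pm\int(1+\xi^2)e^{2|\xi|}\,|\hat f(\xi\pm3i/4)|^2\,d\xi .
\]
It contains $Q$. Put $\mathsf g(\xi)=\exp(-(\xi^2-\kappa_\ep^2)^2/\ep^2)$. In the strip $|\Im\xi|\le3\mu/4$, Taylor expansion near $0$ and $\pm\kappa_\ep$ gives
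\begin{equation}\label{symbol}
\mathsf r(\xi):=\ep^2\,\frac{1-\mathsf g(\xi)}{\ell(\xi)}=\frac1{1+\xi^2/\mu^2}+\frac{O(\ep)}{1+|\xi|^2}.
\end{equation}
Hence $\mathsf r(D)$ and $M\mathsf r(D)$ equal $R_0+O(\ep)$ on $\mathcal X$, and $\p_x\mathsf r(D)=O(\ep)$. The quadratic part of $\cN(w)$ is $\alpha(\tau w+K(\tau^2-\theta^2)/2)$. On bounded subsets of $\mathcal X$, the holomorphic map
\[
f\mapsto\ep^{-4}\cN(\ep^2\mathsf r(D)f)
\]
therefore equals $\frac32(R_0f)^2+O(\ep)$.

The limit map has the fixed point $\frac32Q^2$. The operator $I-3QR_0$ is invertible on $\mathcal X$, because $QR_0$ is compact and the kernel of $\cH$ is spanned by the odd function $Q'$. So the fixed point persists. It gives a function $w_0=\ep^2(Q+O_{\mathcal X}(\ep))(\mu x)$ with
\[
\ell(D)w_0-\cN(w_0)=-\mathsf g(D)\cN(w_0).
\]
Let $H^j_\mu$ be the space of even functions with norm $\|\cosh(3\mu x/4)f\|_{H^j}$. The right side is exponentially small in $1/\ep$ in every $H^j_\mu$, because $|\mathsf g(\xi)|e^{-|\xi|/\mu}(1+|\xi|)^j$ is exponentially small in the strip.

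\smallskip
\textbf{Step 3: Matching.}
Use $kx/\kappa_\ep$ as the independent variable, and call it $x$ again. Then $D$ becomes $(k/\kappa_\ep)D$. With $\chi=(1+\tanh\mu x)/2$, we look for
\[
w=w_0+\chi(x)P(\kappa_\ep x)+\chi(-x)P(-\kappa_\ep x)+w_1,\qquad w_1\in H^{22}_\mu .
\]
Equation \eqref{steady} becomes $\mathcal G(s,r,w_1)=0$. Since $P$ is a solution and the commutators of $\chi$ with the multipliers are exponentially localized, $\mathcal G$ takes values in $H_\mu^{20}$. It is holomorphic and $O^*(1)$ on a ball of radius $\ep^4$, and $\mathcal G(0)$ is exponentially small. Its linear part is
\[
\big(\ell(D)-\cN'(w_0)\big)\big(w_1+s\cos\kappa_\ep x-r\tanh(\mu x)\sin\kappa_\ep x\big).
\]

Given $f\in H^{20}_\mu$, consider first the equation $\ell(D)(w_1-r\tanh(\mu x)\sin\kappa_\ep x)=f$. The Fourier transform of $\tanh(\mu x)\sin\kappa_\ep x$ has simple poles at $\pm\kappa_\ep$, with residues independent of $\mu$. The equation is thus solvable for exactly one $r$, and
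\[
|r|\lesssim|\hat f(\kappa_\ep)|\lesssim\ep^{-1/2}\|f\|.
\]
On the lines $\Im\xi=\pm3\mu/4$, the expansion \eqref{symbol} also holds for $\ep^2/\ell$. It gives $\ep^2w_1=R_0f+O(\ep)\|f\|$ in $H^{22}_\mu$. In terms of $f$, the linear part of $\mathcal G$ is therefore
\[
(I-3QR_0+O(\ep))f-s\,\cN'(w_0)\cos\kappa_\ep x .
\]
The operator $I-3QR_0$ has a uniformly bounded inverse on $H^0_\mu$, by scaling. The same holds on $H^{20}_\mu$, because $R_0$ gains two derivatives. Also $\|\cN'(w_0)\cos\kappa_\ep x\|\lesssim\ep^{3/2}$.

The contraction principle now gives a holomorphic solution $(r,w_1)(s)$ for $|s|\le2\ep^{n_0}$. It is exponentially small at $s=0$, and $\p_sr=O(\ep)$, $\|\p_sw_1\|\lesssim\ep^{-1/2}$. This proves (2).

Finally, freeze the norms and let $(\ep,B)$ vary in a complex neighborhood whose radius is a small multiple of $\ep$. All estimates persist, and the iterates do not depend on the choice of norms. The solution is therefore analytic in $(s,\ep,B)$. Cauchy's estimate gives the bounds on $\p_\ep$ in (3). \qed

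\section{Construction of the two exact solutions}\label{app-exact}

We prove Lemma \ref{lem-exact}. Write $\mathsf z=X+i\eta$. Let $\delta\mathsf z$ be a variation which is holomorphic in the strip and real on the bottom. Put $\Phi+iy=\delta\mathsf z/\mathsf z'$ and $v=\Phi'$. Then $y=Kv$, and
\[
\delta(\tau+i\theta)=(\Phi+iy)'+(\tau+i\theta)'(\Phi+iy).
\]
Inserting this in \eqref{bernoulli}, we find, at fixed $(\alpha,\beta)$,
\[
F_1=0,\qquad F_2=-\delta\mathcal B .
\]

The translation $\delta\mathsf z=-1$ gives $\hat u_*=(e^{-\tau}\sin\theta,-d')$, with $F=0$. By Lemma \ref{lem-profile}(2), its value of $\Xi(0)$ is $N_*=N(1+O(\ep))$. We set $u_*=\hat u_*/N_*$. The formula for $z_*^\pm$ follows from Lemma \ref{lem-profile}(1).

Next let $\p_c=(\alpha/\ep)\p_\ep$, at fixed $x$, $s$ and $B$. This is the derivative with respect to the wave speed, and $\p_c(\alpha,\beta)=-2(\alpha,\beta)$. Differentiating \eqref{bernoulli}, we see that $\delta\mathsf z=-\p_c\mathsf z$ gives a pair $(y,v)$ with $F=(0,1-m^{-1})$. Subtract $(0,X'-1)$ from this pair. The result is an even function $\hat u_c$ with
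\[
y=-\Im(\p_c\mathsf z/\mathsf z'),\qquad F=(\eta,\,1-d).
\]
By \eqref{L}, $L\hat u_c=\hat u_*$. We set $u_c=N\hat u_c/(2N_*)$.

The limit at $+\infty$ is given by the same formulas for the tail. There $X$ is replaced by $X_0+\int_0^xX_\infty'$, where $X_\infty'$ is the value of $X'$ for the tail and $X_0=\int_0^\infty(X'-X_\infty')$. Lemma \ref{lem-profile}(3) gives $\p_cX_0=O(1/\ep)$. Near $x=0$ the limit of $\hat u_c$ therefore satisfies, with derivatives,
\[
y=(\p_cr)\sin kx+O(a/\ep)+O^*(a\,\p_cr),\qquad F=O(a).
\]
Finally $N\p_cr/\kappa=s_*+O(\ep^2(a+|s_*|))$, by Lemma \ref{lem-profile}(3) and \eqref{constants}. This gives $z_c^+$ and $\bF_c^+$. The values at $-\infty$ follow by parity. \qed

\section{Stability of the tails}

The criterion of \cite[Theorem 1.1]{SW} states that, for fixed $(\alpha,\beta)$ with $\alpha<1$, or with $\alpha=1$ and $\beta<1/3$, sufficiently small periodic waves are spectrally stable if $C(\alpha,\beta)>0$. We need the smallness to be uniform as $(\alpha,\beta)\to(1,B)$.

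\begin{lem}\label{lem-tailstable}
If $C(1,B)>0$, then the tails in Lemma \ref{lem-profile} are spectrally stable for small $\ep$. The inequality $C(1,B)>0$ holds for $B$ close to $1/3$.
\end{lem}
\begin{proof}
Suppose that the tails have unstable spectrum $\lambda$ along a sequence $\ep\to0$. By Theorem \ref{thm-energy}, we may assume that $\lambda\to i\sigma_0$ with $0\le\sigma_0\le\sigma_c$.

If $\sigma_0>0$, Lemma \ref{lem-roots} shows that $i\sigma_0$ is at most a simple eigenvalue of each Bloch operator of $L_0$. The Bloch spectra are symmetric about the imaginary axis, so a simple eigenvalue stays on that axis. This case is impossible.

Let $\sigma_0=0$. Change the reference depth and speed by $O(a^2/\ep^2)$, which only rescales the spectrum. The tail then becomes one of the waves of \cite{SW}, with parameters tending to $(1,B)$ and amplitude $\hat a\to0$. The Floquet exponent $\xi$ of $\lambda$ also tends to $0$.

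In \cite[Section 5.2]{SW}, the four small Bloch eigenvalues are written as $i\kappa\xi$ times the eigenvalues of a real matrix. This matrix is built from the wave and its spectral projection, so it is smooth in $(\alpha,\beta)$ as well as in $(\xi,\hat a)$. Two of its eigenvalues are real and simple. The other two have the discriminant
\[
\omega''(\kappa)\big(\kappa^2\omega''(\kappa)\xi^2+2C\hat a^2\big)+O\big((|\xi|+|\hat a|)^3\big),
\]
where $\omega$, $\kappa$ and $C$ are evaluated at the current parameters. By smoothness, the remainder is uniform near $(1,B)$. Since $\omega''(\kappa)>0$ and $C(1,B)>0$, all four eigenvalues are real. This is a contradiction.

By \cite[Section 1.1 and Appendix E]{SW}, $C(1,B)$ has the sign of
\[
8\,\frac{\tanh\kappa}{\kappa}\Big(1+\frac{\kappa e_*}{\sinh2\kappa}\Big)^2+(e_*^2-1)\chi_* ,
\]
where $e_*=\omega'(\kappa)$ and, with $\mathsf t=\tanh^2\kappa$ and $\tilde T=B\kappa^2$,
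\[
\chi_*=\frac{(1-\mathsf t)(9-\mathsf t)+\tilde T(3-\mathsf t)(7-\mathsf t)}{\mathsf t-\tilde T(3-\mathsf t)}+8\mathsf t-2(1-\mathsf t)^2(1+\tilde T)-\frac{3\mathsf t\,\tilde T}{1+\tilde T}.
\]
As $B\to1/3$ we have $\kappa\to0$, $e_*^2-1\sim2\kappa^4/45$ and $\chi_*\sim-135/(4\kappa^4)$. The expression thus tends to $18-3/2>0$.
\end{proof}

\end{document}
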